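\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\proof}{\noindent{\em Proof.} }

\begin{document}

\begin{center}
{\Large\bf OPTIMAL STABILITY ESTIMATES FOR THE COMPLEX HESSIAN AND MONGE-AMP\`ERE EQUATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The exact modulus of $L^1$--$L^\infty$ stability is determined for the complex $k$-th Hessian equation on a compact K\"ahler manifold, for every $1\le k\le n$. The background class enters the estimates only through its degree, so they are uniform under all degenerations, whether or not the limit is big. The main new ingredient is a weak $L^{nk/(n-k)}$ bound for admissible functions, which is the endpoint case, on compact K\"ahler manifolds, of the integrability conjectured by B\l ocki.
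\end{abstract}

\section{Introduction}

The stability problem for the complex Monge-Amp\`ere and Hessian equations is to bound the uniform distance between two solutions by the distance between their right hand sides, measured preferably in $L^1$. For the Monge-Amp\`ere equation with $L^p$ densities, Ko\l odziej \cite{K03} proved a H\"older estimate. Dinew and Zhang \cite{DZ} reached every exponent below $1/n$ and showed that $1/n$ cannot be exceeded. Hessian equations were treated by Dinew and Ko\l odziej \cite{DK14}. Guo, Phong and Tong \cite{GPT} then gave PDE proofs which allow the background form to degenerate. Their exponents are not optimal, and for the $k$-th Hessian equation with $k<n$ they can let the class degenerate only if its limit is big and the densities are bounded in $L^p$ with $p>n^2/k$. See also Sun \cite{Sun}.

Two recent developments bear on this problem. For the Monge-Amp\`ere equation, Lu and Phung \cite{LP} and Dang, Zhang and Zhou \cite{DZZ}, refining \cite{GLZ,LPT}, showed that the solution is a Lipschitz function of the $n$-th root of the density, in suitable Lebesgue and Orlicz norms. For Hessian equations, Pang, Sun, Wang and Zhou \cite{PSWZ} proved the conjecture of B\l ocki \cite{B05} that $k$-subharmonic functions are locally in $L^q$ for $q<nk/(n-k)$, and deduced $L^\infty$ estimates in degenerate classes for $p>n/k$. These results are subcritical, and the $L^1$ stability estimates which can be derived from them involve a small loss.

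In this paper we find the optimal modulus of stability, with no loss, for every $k$ and uniformly in the background class. For $k<n$ this requires an estimate at the critical exponent $q=nk/(n-k)$ itself. We prove it, independently of \cite{PSWZ}, by comparison with auxiliary Monge-Amp\`ere equations, a method due to Chen and Cheng \cite{CC} and Guo, Phong and Tong \cite{GPT1}, and localized by Guo and Phong \cite{GP}. What is new is that our auxiliary equation contains the lower order Hessians of the solution, and that it is solved on balls whose radii are chosen by a stopping time argument.

\section{Statement of the main results}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$ with $\int_X\omega^n=1$. Integrals of functions, $L^p$ norms and the volume $|E|$ of a set refer to the measure $\omega^n$. Fix $1\le k\le n$. For a real $(1,1)$-form $\alpha$, put
$$
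S_j(\alpha)=\frac{\alpha^j\wedge\omega^{n-j}}{\omega^n},\qquad
\Gamma_k=\{\alpha:\ S_1(\alpha)>0,\dots,S_k(\alpha)>0\},\qquad
\kappa=\frac1k-\frac1n .
$$
Let $\theta$ be any smooth closed real $(1,1)$-form, and set
$$
c_\theta=\int_X\theta^k\wedge\omega^{n-k},\qquad d_\theta=\int_X\theta\wedge\omega^{n-1}.
$$
A smooth function $u$ is {\em $\theta$-admissible} if $\theta_u:=\theta+\ddbar u\in\Gamma_k$ at every point. If such a function exists, then $c_\theta,d_\theta>0$. A {\em density} is a smooth positive function with integral $1$. Given densities $f$ and $g$, we consider $\theta$-admissible solutions of
\begin{equation}\label{main}
\theta_u^k\wedge\omega^{n-k}=c_\theta f\,\omega^n,\qquad
\theta_v^k\wedge\omega^{n-k}=c_\theta g\,\omega^n .
\end{equation}
We distinguish three cases, each with its own modulus $m(\delta)$, $0<\delta\le2$:
$$
\begin{array}{lllll}
{\bf A}: & k=n, & \int_X f\log^p(e+f)\le K, & n<p<\infty, & m(\delta)=\delta^{\frac1n-\frac1p};\\[6pt]
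{\bf B}: & k=n, & \|f\|_{L^p}\le K, & 1<p\le\infty, & m(\delta)=\delta^{\frac1n}\log\frac4\delta;\\[6pt]
{\bf C}: & k<n, & \|f\|_{L^p}\le K, & \frac nk<p\le\infty, & m(\delta)=\delta^{\frac{kp-n}{nk(p-1)}}.
\end{array}
$$
In each case $g$ is assumed to satisfy the same bound as $f$, and $m(0)=0$. For $p=\infty$ the exponent in case {\bf C} is $1/n$.

\begin{theorem}\label{T1}
{\rm (a)} In each of the cases {\bf A}, {\bf B}, {\bf C},
\begin{equation}
\osc_X(u-v)\le C\,d_\theta\; m\big(\|f-g\|_{L^1}\big),
\end{equation}
where $C$ depends only on $X,\omega,k,p,K$, and not on $\theta$.

{\rm (b)} These moduli are optimal on every $(X,\omega)$. In each case, for $\theta=\omega$ and $K$ large enough, there are $c>0$ and pairs $f\ne g$ with $\|f-g\|_{L^1}$ arbitrarily small for which $\osc_X(u-v)\ge c\,m(\|f-g\|_{L^1})$.
\end{theorem}

The setting of \cite[Theorem 1]{GPT} is $\theta=\chi+t\omega$ with $\chi\ge0$ and $0<t\le1$, so that $d_\theta\le d_\chi+1$. With the normalization used there, $\sup|u-v|=\frac12\osc(u-v)$. In case {\bf A}, the exponent $(4+\frac{np}{p-n})^{-1}$ of \cite{GPT} becomes $(\frac{np}{p-n})^{-1}$. In case {\bf B}, we see that the limiting exponent $1/n$ of \cite{DZ} fails, by exactly one logarithm. In case {\bf C}, with $q=\frac{p-1}{p-n/k}$, the exponent $\frac1{(n+1)q+3}$ of \cite{GPT} becomes $\frac1{nq}$. Moreover the condition $p>n^2/k$ is relaxed to $p>n/k$, and $\chi$ need be neither big nor semipositive. For instance, it may represent any nef class.

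Theorem \ref{T1}(a) follows from a single inequality. For an integrable function $h\ge0$ let
$$
\mu_h(s)=\sup_{|E|\le s}\int_E h,\qquad
N(h)=\int_0^1\mu_h(s)^{1/k}\,s^{-\kappa}\,\frac{ds}s .
$$
For $k<n$, $N(h)^k$ is the quasi-norm of the critical Lorentz space $L^{n/k,\,1/k}$, which contains $L^p$ for every $p>n/k$.

\begin{theorem}\label{T2}
Let $f,g$ be any densities, let $u,v$ solve \eqref{main}, and let $h=|f^{1/k}-g^{1/k}|^k$. Then, with $C$ depending only on $X,\omega,k$,
\begin{equation}\label{general}
\osc_X(u-v)\le C\,d_\theta\,\Big(N(h)+N(f)\,\|h\|_{L^1}^{1/k}\Big).
\end{equation}
\end{theorem}

For $k=n$ this is an endpoint form of the estimates of \cite{LP,DZZ}, where the same function $h$ appears. We note that \cite{DZZ} also covers weak solutions in big classes, which we do not consider. The main novelty lies in the case $k<n$, which rests on the following result.

\begin{theorem}\label{T3}
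Let $k<n$. There is $C=C(X,\omega,k)$ such that every $\omega$-admissible function $\varphi$ with $\sup_X\varphi=0$ satisfies
\begin{align}
\osc_X\varphi&\le C\big(\sup\nolimits_X S_k(\omega_\varphi)\big)^{\kappa},\label{sup}\\
|\{\varphi\le-t\}|&\le C\,t^{-\frac{nk}{n-k}}\qquad\text{for all }t>0.\label{weak}
\end{align}
\end{theorem}

With any exponent smaller than $nk/(n-k)$, the bound \eqref{weak} is due to \cite{PSWZ}, where it is proved even locally and for Hermitian metrics. Used in place of \eqref{weak}, that result would give case {\bf C} for every exponent below the optimal one, but not for the optimal one.

\section{Proof of Theorem \ref{T3}}

In this section and the next, $C$ and $c$ denote positive constants depending only on $X,\omega,k$. We shall use the following known facts.

\medskip
\noindent{\bf (F1)} (G\aa rding \cite{Ga}; see \cite{B05}.) The cone $\Gamma_k$ is convex and its closure contains the semipositive forms. The function $S_k^{1/k}$ is superadditive on $\overline\Gamma_k$. If $j\le k$ and $\alpha_1,\dots,\alpha_j\in\overline\Gamma_k$, then $\alpha_1\wedge\dots\wedge\alpha_j\wedge\omega^{n-j}\ge0$. In particular we have the maximum principle: if $w,w'$ are $\theta$-admissible, then $S_k(\theta_w)\le S_k(\theta_{w'})$ at any maximum point of $w-w'$.

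\smallskip
\noindent{\bf (F2)} (\cite{Y}, \cite{DK17}, \cite[Proposition 21]{Sz}.) If a $\theta$-admissible function exists, then for each density $F$ there is a $\theta$-admissible $\rho$ with $S_k(\theta_\rho)=c_\theta F$ and $\sup_X\rho=0$.

\smallskip
\noindent{\bf (F3)} Let $B\subset\mathbb C^n$ be a ball of radius $R$, and let $\Omega$ be a smooth positive volume form on $\overline B$ of total mass $V$. There is a strictly plurisubharmonic $\psi\in C^\infty(\overline B)$ with $(\ddbar\psi)^n=\Omega$ and $\psi|_{\partial B}=0$ \cite{CKNS}. The Lebesgue measure of $\{\psi\le-t\}$ is at most $C_nR^{2n}\exp(-c_ntV^{-1/n})$ (\cite{K98}; a PDE proof is in \cite{WWZ}).

\smallskip
\noindent{\bf (F4)} If $\varphi$ is $\omega$-admissible and $\sup_X\varphi=0$, then $\int_X|\varphi|\le C$ by Green's formula. If $k=n$, then $|\{\varphi\le-t\}|\le Ce^{-ct}$ \cite{T}.

\medskip
We fix $R_0\in(0,1)$ and $C_0\ge1$ with $C_0R_0\le\frac12$, such that each $x\in X$ is the center of a holomorphic chart containing $\{|z|\le R_0\}$, on which $\beta=\ddbar|z|^2$ satisfies
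\begin{equation}\label{chart}
(1-C_0|z|)\,\omega\le\beta\le(1+C_0|z|)\,\omega .
\end{equation}
Distances are normalized so that $\beta$ gives the Euclidean distance. For $2r\le R_0$, the geodesic balls then satisfy $B(x,r)\subset\{|z|<2r\}$ and $\{|z|<r\}\subset B(x,2r)$.

For the rest of this section $k<n$, $\varphi$ is $\omega$-admissible with $\sup_X\varphi=0$, and
$$
\gamma=2n\kappa=\frac{2n}k-2>0 .
$$
We start with the classical Chern-Levine-Nirenberg inequality.

\begin{lemma}\label{CLN}
If $\psi$ is $\omega$-admissible, then $\int_X|\varphi|\,S_k(\omega_\psi)\le C+k\osc_X\psi$.
\end{lemma}

\proof We may assume $\sup\psi=0$. Let $T=\sum_{j=0}^{k-1}\omega_\psi^j\wedge\omega^{n-1-j}$, so that $\omega_\psi^k\wedge\omega^{n-k}=\omega^n+\ddbar\psi\wedge T$. By Stokes' theorem and (F1),
$$
\int_X(-\varphi)\,\ddbar\psi\wedge T=\int_X(-\psi)(\omega_\varphi-\omega)\wedge T
\le\osc\psi\int_X\omega_\varphi\wedge T=k\osc\psi .
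$$
The lemma now follows from (F4).

\medskip
The next lemma bounds the averages of $\varphi$ over balls. In flat space it expresses the well-known finiteness of $k$-Lelong numbers. On $X$ we have to correct the fundamental solution by a lower order term.

\begin{lemma}\label{Morrey}
In each of the above charts, $\int_{\{|z|<r\}}|\varphi|\le Cr^{2n-\gamma}$ for $0<r\le R_0$.
\end{lemma}

\proof Let $A=4nC_0$ and $R_1=\min(R_0,\frac1{2A})$. By (F4) we may assume $8nr^2\le R_1^2$. On $\{|z|\le R_1\}$ put $s=2nr^2+|z|^2$, so that $A\sqrt s\le1$, and let
$$
G(s)=-\int_s^1\sigma^{-n/k}e^{A\sqrt\sigma}\,d\sigma .
$$
Then $|G(s)|\le Cr^{-\gamma}$ and $\ddbar G(s)=G'(s)(\beta-\Pi)$, where $\Pi=-\frac{G''}{G'}\,i\partial|z|^2\wedge\bar\partial|z|^2$ is semipositive of rank at most one, and
$$
{\rm tr}_\beta\Pi=\frac{|z|^2}s\Big(\frac nk-\frac A2\sqrt s\Big)\le\frac nk-\frac A2|z| .
$$
Put $a=1-C_0|z|$. By \eqref{chart} and the choice of $A$, ${\rm tr}_\omega\Pi\le(1+C_0|z|)\,{\rm tr}_\beta\Pi\le\frac nka$. Since $S_j(a\omega-\Pi)=a^{j-1}(a-\frac jn{\rm tr}_\omega\Pi)$, we get $a\omega-\Pi\in\overline\Gamma_k$. As $\beta\ge a\omega$, it follows that $\ddbar G(s)\in\overline\Gamma_k$. On $\{|z|\le r\}$ we have ${\rm tr}_\beta\Pi\le\frac12$, and hence $\ddbar G(s)\ge cr^{-2n/k}\omega$.

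Let $\zeta$ be a fixed cutoff function supported in $\{|z|<R_1\}$ and equal to $1$ on $\{|z|\le R_1/2\}$. On $\{|z|\ge R_1/2\}$ the $C^2$ norm of $\zeta G(s)$ is bounded independently of $r$. So for a small uniform $c'>0$, the function $\psi=c'\zeta G(s)$ is $\omega$-admissible on $X$. It satisfies $\osc\psi\le Cr^{-\gamma}$, and $S_k(\omega_\psi)\ge cr^{-2n}$ on $\{|z|\le r\}$. Lemma \ref{CLN} gives the result.

\medskip
The usual inequality $S_n\le S_k^{n/k}$ applies to semipositive forms. We need a substitute for forms which become semipositive only after adding a large multiple $M\omega$. It is essential that the error term be linear in $S_{k-1}$, so that it can be integrated by parts.

\begin{lemma}\label{algebra}
There is $C_1=C_1(n,k)$ such that, if $\alpha\in\Gamma_k$, $M>0$ and $\alpha+M\omega\ge0$, then
$$
S_n(\alpha+M\omega)\le C_1\Big(M^{n-k+1}S_{k-1}(\alpha+M\omega)+S_k(\alpha)^{n/k}\Big).
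$$
\end{lemma}

\proof Let $\lambda_1\ge\dots\ge\lambda_n\ge-M$ be the eigenvalues of $\alpha$. Suppose first that $\lambda_k\le2\binom nkM$. Then $\prod_{i\ge k}(\lambda_i+M)\le CM^{n-k+1}$. Also $\prod_{i<k}(\lambda_i+M)\le\binom n{k-1}S_{k-1}(\alpha+M\omega)$, because all the $\lambda_i+M$ are nonnegative. This proves the inequality in this case.

Suppose next that $\lambda_k>2\binom nkM$. Then $|\lambda_i|\le\lambda_k$ for $i>k$. A negative product of $k$ of the eigenvalues contains a factor in $[-M,0)$, so it is at least $-M\lambda_1\cdots\lambda_{k-1}$. Hence $\binom nkS_k(\alpha)\ge\frac12\lambda_1\cdots\lambda_k$, and
$$
S_n(\alpha+M\omega)\le2^n\lambda_1\cdots\lambda_k\,\lambda_k^{n-k}\le2^n(\lambda_1\cdots\lambda_k)^{n/k}\le CS_k(\alpha)^{n/k}.
$$
This proves the lemma.

\medskip
In the remainder of this section we write
$$
f=S_k(\omega_\varphi),\qquad D=\osc_X\varphi,\qquad Z=\{\varphi\le-\tfrac34D\},\qquad \bar r=R_0/16 .
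$$
Note that $f$ is a density.

\begin{lemma}\label{local}
If $D\ge1$, then for all $x\in X$ and $0<r\le\bar r$,
$$
|Z\cap B(x,r)|\le Cr^{2n}\exp\big(-c\,\varepsilon^{-1/n}\big),\qquad
\text{where}\quad\varepsilon=\frac{r^{-\gamma}}D+\frac1{D^n}\int_{B(x,16r)}f^{n/k}.
$$
\end{lemma}

\proof We work in the chart centered at $x$. Put
$$
R=8r,\qquad B=\{|z|<R\},\qquad M=2D/R^2\ge1,\qquad J=D^{-1}r^{2n-\gamma}.
$$
We first estimate the lower order Hessians. Let $B_j=\{|z|<(2-j/k)R\}\supset B$ for $0\le j\le k-1$. For $j\ge1$, take a cutoff function $\zeta$ supported in $B_{j-1}$ and equal to $1$ on $B_j$, with $|\ddbar\zeta|\le Cr^{-2}$. By Stokes' theorem and (F1),
$$
\int_{B_j}S_j(\omega_\varphi)\le\int_X(\zeta\omega+\varphi\,\ddbar\zeta)\wedge\omega_\varphi^{j-1}\wedge\omega^{n-j}
\le C\int_{B_{j-1}}\big(1+r^{-2}|\varphi|\big)S_{j-1}(\omega_\varphi).
$$
For $j=1$ the right hand side is at most $CMJ$, by Lemma \ref{Morrey}. For $j\ge2$ we use $1+r^{-2}|\varphi|\le CM$. By induction, $\int_BS_j(\omega_\varphi)\le CM^jJ$ for $1\le j\le k-1$. We also have $\int_B|\varphi|/D\le CJ$ by Lemma \ref{Morrey}, and $|\varphi|/D\le1$. Expanding $S_{k-1}(\omega_\varphi+M\omega)$ by the binomial formula, we obtain
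\begin{equation}\label{lower}
\int_B\frac{|\varphi|}D\,S_{k-1}(\omega_\varphi+M\omega)\le CM^{k-1}J .
\end{equation}

Now use (F3) to solve $(\ddbar\psi)^n=F\omega^n$ in $B$, $\psi|_{\partial B}=0$, where
$$
F=C_1\Big(\frac{-2\varphi}D\,M^{n-k+1}S_{k-1}(\omega_\varphi+M\omega)+2f^{n/k}\Big).
$$
This function is smooth and positive, and by \eqref{lower}
\begin{equation}\label{mass}
\int_BF\le CM^nJ+C\int_Bf^{n/k}\le CD^n\varepsilon .
\end{equation}
We claim that
$$
\Phi:=\varphi+D\frac{|z|^2}{R^2}+\frac D2-\psi\ge0\quad\text{on }B .
$$
On $\partial B$ we have $\Phi\ge D/2$. Suppose $\Phi$ has a negative interior minimum. At that point $\varphi<-D/2$, since $\psi\le0$. At the same point $0<\ddbar\psi\le\omega_\varphi+M\omega$, so Lemma \ref{algebra} gives
$$
F\le S_n(\omega_\varphi+M\omega)\le C_1\Big(M^{n-k+1}S_{k-1}(\omega_\varphi+M\omega)+f^{n/k}\Big)<F .
$$
This contradiction proves the claim.

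On $Z\cap B(x,r)$ we have $|z|<R/4$, so the claim gives $\psi\le-3D/16$ there. The lemma follows from (F3) and \eqref{mass}.

\begin{lemma}\label{global}
Suppose that $f\le\Lambda$ and $D=b\Lambda^\kappa$ with $b\ge1$. Then $|Z|\le C\Lambda^{-1}\exp(-c\,b^{1/n})$.
\end{lemma}

\proof Since $f$ is a density, $\Lambda\ge1$, and the measure $\nu=\Lambda^{-n\kappa}f^{n/k}\omega^n$ has mass at most $1$. Let $r_i=2^i\bar r\Lambda^{-1/(2n)}$, and let $I\ge0$ be the largest integer with $r_I\le\bar r$. For $y\in X$, let $i(y)$ be the largest $i\in\{0,\dots,I\}$ such that
$$
\nu\big(B(y,16r_i)\big)\le2^{-i}.
$$
The index $i=0$ always satisfies this condition. Let $Y_i$ be a maximal $r_i$-separated subset of $\{y:i(y)=i\}$. The balls $B(y,r_i)$, for $y\in Y_i$ and $0\le i\le I$, cover $X$.

We claim that $\#Y_i\le C2^i$. For $i=I$ this is clear, since $r_I>\bar r/2$. For $i<I$, the balls $B(y,32r_i)$ with $y\in Y_i$ have uniformly bounded overlap. Each has $\nu$-measure greater than $2^{-i-1}$, by the maximality of $i(y)$. The claim follows.

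Let $\gamma'=\min(\gamma,1)$. For $y\in Y_i$, the number $\varepsilon$ attached to $B(y,r_i)$ in Lemma \ref{local} satisfies
$$
\varepsilon\le Cb^{-1}2^{-i\gamma}+b^{-n}2^{-i}\le Cb^{-1}2^{-i\gamma'} .
$$
Summing over the covering, we get
$$
|Z|\le C\Lambda^{-1}\sum_{i\ge0}2^{(2n+1)i}\exp\big(-c\,b^{1/n}2^{i\gamma'/n}\big).
$$
Since $b^{1/n}2^{i\gamma'/n}\ge\frac12(b^{1/n}+2^{i\gamma'/n})$, the lemma follows.

\bigskip
We can now prove Theorem \ref{T3}. For $\Lambda\ge1$, let $Q(\Lambda)$ be the supremum of $\Lambda^{-\kappa}\osc\varphi$ over all $\omega$-admissible $\varphi$ with $S_k(\omega_\varphi)\le\Lambda$. The estimate \eqref{sup} says that $Q$ is bounded.

\medskip
\noindent{\bf Step 1.} We show that
\begin{equation}\label{rough}
Q(\Lambda)\le C(1+\log\Lambda)^n .
\end{equation}
For this we bound $|Z|$ from below by the Alexandrov-Bakelman-Pucci argument, as in \cite{B11,Sz}. Let $f\le\Lambda$ and $D=b\Lambda^\kappa$ with $b\ge4$. In the chart centered at a minimum point of $\varphi$, let $w=\varphi+\frac12|z|^2$. Then $w\ge w(0)+R_0^2/2$ on $\{|z|=R_0\}$. Let $P$ be the set of points of $\{|z|<R_0\}$ at which $|\nabla w|<R_0/2$ and the tangent plane lies below the graph of $w$ over the whole ball. Then $\nabla w(P)$ contains the open ball of radius $R_0/2$, so $\int_P\det\nabla^2w\ge c$.

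On $P$ the real Hessian $\nabla^2w$ is semipositive, so $\det\nabla^2w\le C(\det w_{i\bar j})^2$. Also $0\le\ddbar w\le\omega_\varphi$ there, so $\det w_{i\bar j}\le Cf^{n/k}$ by Maclaurin's inequality. Hence $|P|\ge c\Lambda^{-2n/k}$. Finally, on $P$ we have $\varphi\le w\le w(0)+R_0^2/2\le-D+1$, so $P\subset Z$. Comparing with Lemma \ref{global} gives $b^{1/n}\le C(1+\log\Lambda)$, which is \eqref{rough}.

\medskip
\noindent{\bf Step 2.} We remove the logarithm. Let $L=16^n$. By Lemma \ref{global} there is a uniform $b_0\ge1$ such that $L\Lambda|Z|\le\frac12$ whenever $f\le\Lambda$ and $D\ge b_0\Lambda^\kappa$. Consider such a $\varphi$. Since $Z$ is compact, there is a smooth $\zeta:X\to[0,1]$ with $\zeta=1$ on $Z$ and $L\Lambda\int_X\zeta<1$. For a suitable $a\in(0,1]$, the function $F=L\Lambda\zeta+a(1-\zeta)$ is a density, and $F\le L\Lambda$. Solve $S_k(\omega_\rho)=F$ with $\sup\rho=0$, and put $\tau=2L^{-1/k}<1$.

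The function $\tau\rho$ is $\omega$-admissible, and on $Z$ we have $S_k(\omega_{\tau\rho})\ge\tau^kF=2^k\Lambda>f$. So $\tau\rho-\varphi$ attains its maximum outside $Z$, and therefore $\tau\rho-\varphi\le\frac34D$ on $X$. At a minimum point of $\varphi$ this gives
$$
\frac D4\le\tau\osc\rho\le2L^{-1/k}(L\Lambda)^\kappa Q(L\Lambda)=\frac18\Lambda^\kappa Q(L\Lambda).
$$
Thus $Q(\Lambda)\le\max\{b_0,\frac12Q(L\Lambda)\}$ for all $\Lambda\ge1$. By iteration, $Q(\Lambda)\le\max\{b_0,2^{-j}Q(L^j\Lambda)\}$ for every $j$. The second term tends to $0$ by \eqref{rough}. Hence $Q\le b_0$, and \eqref{sup} is proved.

\medskip
\noindent{\bf Step 3.} To deduce \eqref{weak}, we test $\varphi$ against the solution of a Hessian equation whose right hand side is concentrated on a sublevel set, as is also done in \cite{PSWZ}. Let $E=\{\varphi\le-t\}$ and assume $|E|>0$. Choose a smooth $\zeta:X\to[0,1]$ with $\zeta=1$ on $E$ and $\int_X\zeta<2|E|$. For a suitable $a\in(0,1)$, the function $F=\zeta/(2|E|)+a$ is a density, and $F\le2/|E|$. Solve $S_k(\omega_\psi)=F$. By Lemma \ref{CLN}, and by \eqref{sup} applied to $\psi$,
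$$
\frac t2\le\int_X|\varphi|F\le C+k\osc\psi\le C|E|^{-\kappa}.
$$
Since $1/\kappa=nk/(n-k)$, this is \eqref{weak}. Theorem \ref{T3} is proved.

\section{Proof of Theorem \ref{T2}}

Now let $1\le k\le n$. The functional $N$ is monotone, subadditive, and homogeneous of degree $1/k$. A density $F$ has $\mu_F(s)\ge s$, so $N(F)\ge N(1)=n$.

We first normalize the background form. Let $\theta_0=\theta+\ddbar\psi_0$ be the $\omega$-harmonic representative of $[\theta]$. We claim that $A\omega-\theta_0\in\overline\Gamma_k$ with $A=Cd_\theta$. If $k=1$, this holds because $S_1(\theta_0)$ is harmonic, hence equal to the constant $d_\theta$. If $k\ge2$, the eigenvalues of $\theta_u\in\Gamma_2$ satisfy $\sum\lambda_i^2\le(\sum\lambda_i)^2$, so $\|\theta_u\|_{L^1}\le Cd_\theta$. As $\theta_0$ is the orthogonal projection of $\theta_u$ onto a fixed finite dimensional space of smooth forms, $\sup|\theta_0|\le Cd_\theta$. This proves the claim.

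Replacing $\theta,u,v$ by $\theta_0/A$, $(u-\psi_0)/A$, $(v-\psi_0)/A$ does not change $f$ or $g$. It is therefore enough to prove \eqref{general} without the factor $d_\theta$, under the assumption
\begin{equation}\label{norm}
\omega-\theta\in\overline\Gamma_k .
\end{equation}
Under \eqref{norm}, every $\theta$-admissible function is $\omega$-admissible.

The next lemma is an endpoint form of the $L^\infty$ estimates relative to an envelope in \cite{BEGZ,GPTW,PSWZ}. Its proof is an iteration of De Giorgi type, as in \cite{K98,GPT1}.

\begin{lemma}\label{relative}
Assume \eqref{norm}. Let $\varphi,\varphi'$ be $\theta$-admissible, with $S_k(\theta_\varphi)=c_\theta F$ and $S_k(\theta_{\varphi'})=c_\theta F'$. Then $\osc_X(\varphi-\varphi')\le C\big(N(F)+N(F')\big)$.
\end{lemma}

\proof Normalize $\sup\varphi=\sup\varphi'=0$. Let $U$ be the pointwise supremum of all nonpositive $\theta$-admissible functions. It is lower semicontinuous, and $\varphi,\varphi'\le U\le0$. By symmetry it suffices to prove $U-\varphi\le CN(F)$.

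For $s\ge0$, let $Z_s$ be the closure of the open set $\{U-\varphi>s\}$. If $|Z_s|=0$, then $Z_s$ is empty. Let $T(t)$ be the supremum of $|\{\rho\le-t\}|$ over all $\omega$-admissible $\rho$ with $\sup\rho=0$. We claim that for $0<\sigma\le1$ and $t>0$,
\begin{equation}\label{step}
|Z_s|\le\sigma\quad\Longrightarrow\quad|Z_{s+\tau t}|\le T(t),\qquad\text{where }\tau=\big(2\mu_F(\sigma)\big)^{1/k}.
\end{equation}
If $\tau\ge1$, this holds because $Z_{s+\tau t}\subset\{\varphi\le-t\}$. Let $\tau<1$. Since $\int_{Z_s}F\le\tau^k/2$, there is a smooth $\zeta:X\to[0,1]$ with $\zeta=1$ on $Z_s$ and $\int_X\zeta F<\tau^k$. For a suitable constant $a>0$ we can then solve
$$
S_k(\theta_\rho)=c_\theta(\tau^{-k}\zeta F+a),\qquad\sup\rho=0 .
$$
Let $w\le0$ be $\theta$-admissible, and put $w_\tau=(1-\tau)w+\tau\rho$. Then $w_\tau$ is $\theta$-admissible and $w_\tau\le U$. On $Z_s$ we have $S_k(\theta_{w_\tau})\ge\tau^kS_k(\theta_\rho)>c_\theta F$. So $w_\tau-\varphi$ attains its maximum outside $Z_s$, and hence $w_\tau-\varphi\le s$ on $X$. Taking the supremum over $w$ and using $U\le(1-\tau)U$, we find $U-\varphi\le s-\tau\rho$. Thus $Z_{s+\tau t}$ is contained in the closed set $\{\rho\le-t\}$, which proves \eqref{step}.

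We now choose sequences $\sigma_j$ and $t_j$, $j\ge0$, with $T(t_j)\le\sigma_{j+1}$.

\smallskip
$\bullet$ If $k<n$, by \eqref{weak} we can take $\sigma_j=2^{-j}$ and $t_j=C2^{j\kappa}$.

\smallskip
$\bullet$ If $k=n$, by (F4) we can take $\sigma_j=\exp(1-2^j)$ and $t_j=C2^j$.

\smallskip
\noindent In both cases $\sigma_0=1$, and $t_j\le C\int_{\sigma_j}^{\sigma_{j-1}}\sigma^{-\kappa-1}d\sigma$ for $j\ge1$. Set $s_0=0$ and $s_{j+1}=s_j+(2\mu_F(\sigma_j))^{1/k}t_j$. By \eqref{step} and induction, $|Z_{s_j}|\le\sigma_j$ for all $j$. Since $\mu_F$ is nondecreasing,
$$
s_\infty:=\lim_j s_j\le C+C\sum_{j\ge1}\int_{\sigma_j}^{\sigma_{j-1}}\mu_F(\sigma)^{1/k}\sigma^{-\kappa-1}\,d\sigma\le CN(F).
$$
The set $Z_{s_\infty}$ has measure zero, so it is empty. This proves the lemma.

\bigskip
We turn to \eqref{general}. The argument combines Ko\l odziej's device \cite{K03} of enlarging the density on a set which carries half of the mass, used also in \cite{GPT}, with the perturbation by the normalized error used in \cite{GLZ,LPT,LP}.

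It suffices to prove \eqref{general} with $h$ replaced by an arbitrary smooth function $H>h$, since we may then let $H\to h$ uniformly. Put
$$
\eta=\int_XH,\qquad a_k=1-(2/3)^{1/k},\qquad\tau=(8\eta)^{1/k}/a_k .
$$
We have to show that
\begin{equation}\label{goal}
\osc(u-v)\le C\big(N(H)+\tau N(f)\big).
\end{equation}
Since $g\le2^k(f+H)$, we have $N(g)\le2N(f)+2N(H)$. If $\tau\ge1$, then \eqref{goal} follows at once from Lemma \ref{relative}. So assume $\tau<1$.

After adding a constant to $u$, we may assume that $0$ is a median of $u-v$ for the measure $f\omega^n$, that is,
$$
\int_{\{u>v\}}f\le\frac12,\qquad\int_{\{u<v\}}f\le\frac12 .
$$
Fix $\epsilon>0$ and let $E=\{u-v\ge\epsilon\}$. Choose a smooth $\zeta:X\to[0,1]$ with $\zeta=1$ on $E$ and $\int_X\zeta f<\frac7{12}$. For a suitable $a\in(0,1)$,
$$
F=\frac32\,\zeta f+\frac H{8\eta}+a
$$
is a density, and $N(F)\le CN(f)+\eta^{-1/k}N(H)$. Solve $S_k(\theta_\rho)=c_\theta F$.

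Let $f_0=\min(f,g)$. On $E$ we have $f_0\le\frac23F$, and therefore
\begin{equation}\label{strict}
(1-\tau)f_0^{1/k}+\tau F^{1/k}\ge f_0^{1/k}+\tau a_kF^{1/k}\ge f_0^{1/k}+H^{1/k}>\max(f,g)^{1/k}.
\end{equation}
By (F1) it follows that $S_k(\theta_{(1-\tau)u+\tau\rho})>S_k(\theta_v)$ on $E$. Hence $u-v+\tau(\rho-u)$ attains its maximum outside $E$. Together with Lemma \ref{relative}, this gives
$$
\sup_X(u-v)\le\epsilon+\tau\osc(\rho-u)\le\epsilon+C\tau\big(N(F)+N(f)\big)\le\epsilon+C\big(N(H)+\tau N(f)\big).
$$
Next take $E=\{v-u\ge\epsilon\}$, and define $\zeta$, $F$ and $\rho$ in the same way. Then \eqref{strict} holds again, and shows that $S_k(\theta_{(1-\tau)v+\tau\rho})>S_k(\theta_u)$ on $E$. Hence
$$
\sup_X(v-u)\le\epsilon+C\tau\big(N(F)+N(g)\big)\le\epsilon+C\big(N(H)+\tau N(f)\big).
$$
Letting $\epsilon\to0$ gives \eqref{goal}. Theorem \ref{T2} is proved.

\section{Proof of Theorem \ref{T1}}

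Constants may now depend also on $p$ and $K$.

\medskip
\noindent{\bf Part (a).} Let $\delta=\|f-g\|_{L^1}$. By Theorem \ref{T2} we may assume $\delta>0$. Since $h\le|f-g|$, we have $\|h\|_{L^1}\le\delta$ and $\mu_h\le\min(\delta,\mu_f+\mu_g)$. In all three cases $\delta^{1/k}\le Cm(\delta)$. By Theorem \ref{T2}, it remains to check that $N(f)\le C$ and $N(h)\le Cm(\delta)$.

\medskip
\noindent$\bullet$ {\bf Case A}. Separating the sets where $f\le e^{\ell/2}$ and where $f>e^{\ell/2}$, we find $\mu_f(e^{-\ell})\le C(1+\ell)^{-p}$ for $\ell\ge0$, and likewise for $g$. Since $p>n$, we get $N(f)\le C$ and
$$
N(h)\le C\int_0^\infty\min(\delta,\ell^{-p})^{1/n}\,d\ell\le C\delta^{\frac1n-\frac1p}.
$$

\noindent$\bullet$ {\bf Cases B and C}. By H\"older's inequality, $\mu_f(s),\mu_g(s)\le Ks^{1-1/p}$. The number $e_0=\frac1k(1-\frac1p)-\kappa=\frac1n-\frac1{kp}$ is positive, so $N(f)\le C$. Define $s_0\in(0,1]$ by $s_0^{1-1/p}=\delta/2$. Then
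$$
N(h)\le C\int_0^{s_0}s^{e_0-1}\,ds+\delta^{1/k}\int_{s_0}^1s^{-\kappa-1}\,ds .
$$
In case {\bf B} we have $\kappa=0$, and the right hand side is at most $C\delta^{1/n}\log(4/\delta)$. In case {\bf C} it is at most $Cs_0^{e_0}\le Cm(\delta)$.

\medskip
\noindent{\bf Part (b).} Fix a chart as in \eqref{chart}. For small $r$, let $\xi_r$ be a smooth function supported in $\{|z|<2r\}$, with $0\le\xi_r\le Cr^{-2n}$, $\int_X\xi_r=1$, and $\xi_r\ge cr^{-2n}$ on $\{|z|\le r\}$. For small $\epsilon>0$, define $r$ by
$$
\log\frac1r=\epsilon^{-1/p}\ \text{ in case {\bf A}},\qquad
r^{2n(1-1/p)}=\epsilon\ \text{ in cases {\bf B} and {\bf C}}.
$$
We shall choose a density $f$ which is bounded independently of $\epsilon$, and take $g=(1-\epsilon)f+\epsilon\xi_r$. By the choice of $r$, both $f$ and $g$ satisfy the hypothesis of the case in question, with $K$ independent of $\epsilon$. Since $0<\|f-g\|_{L^1}\le2\epsilon$, it suffices to show that $\osc(u-v)\ge c\,m(\epsilon)$ for small $\epsilon$.

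\medskip
\noindent$\bullet$ {\bf Case C}. Take $f=1$ and $u=0$. On $\{|z|\le r\}$ we have $g\ge1+cr^{-2n/p}$. If $a>r^{-2}\osc v$, then the maximum of $v-a|z|^2$ over $\{|z|\le r\}$ is attained at an interior point. At that point $\omega_v\le(1+2a)\omega$, so $g^{1/k}\le1+2a$. Hence
$$
\osc v\ge\frac{r^2}2\Big((1+cr^{-2n/p})^{1/k}-1\Big)\ge c\,r^{2-\frac{2n}{kp}}=c\,m(\epsilon).
$$

\noindent$\bullet$ {\bf Cases A and B}. Near $z=0$ write $\omega=\ddbar\Psi$ with $\Psi=|z|^2+O(|z|^3)$. Choose $R'>0$ so that $\Psi\ge|z|^2/2$ on $\{|z|\le R'\}$. Let $G$ be a smooth convex nondecreasing function which is constant near $0$ and satisfies $G(t)=t$ for $t\ge R'^2/4$. Then $u_0=G(\Psi)-\Psi$ extends by zero to a smooth function on $X$. It satisfies $\omega_{u_0}\ge0$ on $X$, and $\omega_{u_0}=0$ on a fixed ball $B=\{|z|<R\}$.

Take $u=(1-\epsilon)u_0$ and $f=S_n(\omega_u)$. On $B$ we have $\omega_u=\epsilon\omega$, so $w=v-u+\epsilon\Psi$ satisfies $\ddbar w=\omega_v>0$. The Bedford-Taylor capacity of $\{|z|\le2r\}$ relative to $B$ is $C_n(\log\frac R{2r})^{-n}$ (see \cite{BT,Kl}). By the definition of this capacity,
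$$
\epsilon\le\int_{\{|z|\le2r\}}(\ddbar w)^n\le C\Big(\frac{\osc_Bw}{\log(R/2r)}\Big)^n .
$$
Therefore, for small $\epsilon$,
$$
\osc(u-v)\ge c\,\epsilon^{1/n}\log\frac1r-C\epsilon\ge c\,m(\epsilon).
$$
This finishes the proof of Theorem \ref{T1}.

\end{document}
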